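# A winding-number proof of the Dumas–Wolf theorem on cubic differentials and convex polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumas and Wolf proved that hyperbolic affine spheres give a homeomorphism between the moduli space of polynomial cubic differentials of degree $d$ and the moduli space of oriented convex projective $(d+3)$-gons. We give a short proof. Each edge of a polygon contributes one full turn to the Pick differential evaluated on the radial vector field, so the Pick differential of an $n$-gon has $n-3$ zeros. This count allows a continuity method to be run from polygons to polynomials. The proof needs no existence theorem for Wang's equation, no exponential decay estimate and no asymptotic analysis of ODE.

## 1. Introduction

Fix $d\ge 0$ and put $n=d+3$. Let $\mathcal C_d\cong\mathbb C^*\times\mathbb C^d$ be the space of cubic differentials $C(z)\,dz^3$ with $C$ a polynomial of degree $d$. Let $\mathcal P_n$ be the space of oriented convex $n$-gons in $\mathbb{RP}^2$. Topologized by the vertices, it is a manifold of dimension $2n$. Put
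$$\mathcal{MC}_d=\mathcal C_d/\mathrm{Aut}(\mathbb C),\qquad \mathcal{MP}_n=\mathcal P_n/\mathrm{SL}_3\mathbb R .$$
As in [DW], all affine spheres are hyperbolic, with center $0$ and mean curvature $-1$.

**Theorem** (Dumas–Wolf [DW, Theorem A]). *Every $C\in\mathcal C_d$ is the Pick differential of a complete affine sphere $f:\mathbb C\to\mathbb R^3$, unique up to $\mathrm{SL}_3\mathbb R$. This sphere is asymptotic to the cone over a convex $n$-gon $P$, and $[C]\mapsto[P]$ is a homeomorphism $\mathcal{MC}_d\to\mathcal{MP}_n$.*

### Earlier proofs

Dumas and Wolf solve Wang's equation for a given polynomial and prove a sharp estimate $O(r^{-1/2}e^{-2\sqrt3\,r})$ for its deviation from the flat model. They integrate the frame equations in half-planes, compute unipotent jumps across $2n$ directions, and assemble the polygon from these jumps. Their converse, from polygons to polynomials, takes the degree $n-3$ from the same analysis.

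They indicate two shortcuts. Invariance of domain can replace the construction of the inverse map [DW, §9.1], but this keeps all of the analysis just described. A theorem of Colbois and Verovic on Hilbert metrics shows that a polynomial gives some polygon [DW, §9.2], but does not count the vertices.

Nie [N1] extended the correspondence to poles on arbitrary surfaces. He needs a slightly weaker exponential estimate, still uses the asymptotics of the frame equations, and does not treat continuity. For maximal surfaces in pseudo-hyperbolic spaces, Moriani [M] proved the analogous relation between degree and number of vertices, using renormalization and a comparison of three ideal boundaries. I know of no earlier complete proof of the Theorem that avoids the asymptotic analysis.

### What is new

The statement is due to Dumas and Wolf. The proof has two new steps.

1. We count the zeros of the Pick differential of a polygon by an explicit winding number (Lemma 2).
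2. We apply invariance of domain to the map from polygons to polynomials (§5). The count prevents zeros from escaping and vertices from disappearing in limits. Existence of the sphere for a given polynomial, and the fact that its domain is a polygon, then follow from surjectivity.

Several supporting ideas come from [DW, §§7–8]: comparison with triangles, the use of a lemma of Finn and Osserman, the bound on roots by flat length, and the control of limit domains by tangent planes (see also [N2]). Each is proved here in the form needed. Apart from textbook material, we use only the background in §2. It concerns arbitrary convex domains and is also assumed in [DW, §4].

Section 6 deduces the equivariant form of the Theorem, [DW, Theorem 8.1]. We do not recover the finer results of [DW] on decay rates and limits along rays.

## 2. Background

Let $\mathbb S=(\mathbb R^3\setminus 0)/\mathbb R_{>0}$ be the sphere of rays, with its standard orientation. Write $[v]$ for the ray through $v$. A *domain* is the set of rays of a nonempty open convex cone whose closure contains no line. The antipodal map reverses orientation, so domains correspond equivariantly to oriented properly convex open subsets of $\mathbb{RP}^2$. We regard oriented polygons as domains. Convergence of domains means Hausdorff convergence of their closures.

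An *affine sphere* is a map $f$ from a Riemann surface to $\mathbb R^3$ that satisfies, in holomorphic coordinates $z=x+iy$,
$$f_{z\bar z}=\tfrac12e^uf,\qquad f_{zz}=u_zf_z+Ce^{-u}f_{\bar z},\qquad \det(f,f_x,f_y)=e^u. \tag{1}$$
Here $h=e^u|dz|^2$ is the *Blaschke metric* and $C\,dz^3$ is the *Pick differential*. The sphere is *complete* if $h$ is. The compatibility conditions of (1) say that $C$ is holomorphic and that Wang's equation holds [W]:
$$\Delta u=2e^u-4|C|^2e^{-2u}. \tag{2}$$
Along any path, the first two equations of (1) give a linear ODE for $(f,f_x,f_y)$.

We use three published facts.

**(A)** (Cheng–Yau [CY1, CY2], with contributions of Gigena, Sasaki and A.-M. Li [Li]; see [Lo].) A complete affine sphere $f$ is a proper embedding, and $[f]$ is a diffeomorphism onto a domain $\Omega(f)$. The image $M$ of $f$ bounds the closed convex set $B=\{tv:t\ge1,\ v\in M\}$ and is asymptotic to the boundary of the cone over $\Omega(f)$. Every domain $\Omega$ arises from exactly one such surface $M_\Omega$.

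Thus $\Omega$ carries a complete metric $h_\Omega$, a complex structure inducing its orientation, and a holomorphic cubic differential $C_\Omega$. All three are natural under $\mathrm{SL}_3\mathbb R$. For a real tangent vector $\xi$ we write $h_\Omega(\xi)=e^u|dz(\xi)|^2$ and $C_\Omega(\xi)=C(z)\,dz(\xi)^3$.

**(B)** (Calabi [Ca].) A complete Blaschke metric has nonpositive curvature. By (2), this means $e^{3u}\ge2|C|^2$.

**(C)** (Benoist–Hulin [BH, Corollary 3.3].) If $\Omega_k\to\Omega$, then $M_{\Omega_k}\to M_\Omega$ smoothly, as radial graphs over compact subsets of $\Omega$. In particular, $h_{\Omega_k}\to h_\Omega$ and $C_{\Omega_k}\to C_\Omega$ locally uniformly.

We note one consequence of (A). For a complete affine sphere $f$,
$$[v]\in\overline{\Omega(f)}\iff \det(v,f_x,f_y)\ge0\ \text{ everywhere}. \tag{3}$$
Indeed, $B$ is the intersection of its tangent half-spaces $\{\det(\cdot,f_x,f_y)\ge e^u\}$, which gives the forward implication. Conversely, if the inequalities hold and $b\in B$, then $b+tv\in B$ for all $t>0$, and $[b+tv]\to[v]$ as $t\to\infty$.

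**The triangle.** Let $\omega=e^{2\pi i/3}$, and let $s_1,s_2,s_3$ be the coordinates of $\mathbb R^3$. The Ţiţeica surface
$$f(z)=\tfrac1{\sqrt3}\left(e^{2\operatorname{Re}(\omega z)},\ e^{2\operatorname{Re}z},\ e^{2\operatorname{Re}(\bar\omega z)}\right)$$
satisfies (1) with $e^u=C=2$. It is the complete sphere over the triangle $T=\{s_1,s_2,s_3>0\}$. On it, $3z=\bar\omega\log s_1+\log s_2+\omega\log s_3$. Therefore
$$C_T=\frac2{27}\Big(\bar\omega\,\frac{ds_1}{s_1}+\frac{ds_2}{s_2}+\omega\,\frac{ds_3}{s_3}\Big)^3,\qquad h_T^3=2|C_T|^2. \tag{4}$$

## 3. The Pick differential of a polygon

Let $P$ be a convex $n$-gon. After applying an element of $\mathrm{SL}_3\mathbb R$, we may view $P$ as a bounded polygon in the plane $\{s_3=1\}\cong\mathbb R^2$, containing the origin $o$ of that plane. Number its closed edges $e_j$, $j\in\mathbb Z/n$, counterclockwise. Let $\ell_j$ be the linear form on $\mathbb R^3$ that vanishes on $e_j$ and has $\ell_j(o)=1$.

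The linear map $(\ell_{j-1},\ell_j,\ell_{j+1})$ sends the initial point of $e_j$, the final point of $e_j$, and $o$ to positive multiples of $(0,0,1)$, $(1,0,0)$ and $(1,1,1)$. Both triples are positive bases, so the map has positive determinant. It therefore acts on $\mathbb S$ as an element of $\mathrm{SL}_3\mathbb R$, and it takes the triangle
$$T_j=\{\ell_{j-1},\ell_j,\ell_{j+1}>0\}\subset\mathbb S$$
to $T$. Hence (4) holds for $T_j$, with $\ell_{j-1},\ell_j,\ell_{j+1}$ in place of $s_1,s_2,s_3$.

The triangle $T_j$ contains $P$. It models $P$ along the whole edge $e_j$, endpoints included.

**Lemma 1.** *Let $p_k\in P$ converge to a point of $e_j$, and let $\xi_k$ be a nonzero tangent vector at $p_k$. Then*
$$C_P(\xi_k)/C_{T_j}(\xi_k)\to1,\qquad h_P(\xi_k)/h_{T_j}(\xi_k)\to1 .$$

*Proof.* The map
$$g_k=\Big(\frac{\ell_{j-1}}{\ell_{j-1}(p_k)},\ \frac{\ell_j}{\ell_j(p_k)},\ \frac{\ell_{j+1}}{\ell_{j+1}(p_k)}\Big)$$
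sends $T_j$ to $T$, the point $p_k$ to $[1,1,1]$, and the endpoints of $e_j$ to the vertices $[0,0,1]$ and $[1,0,0]$.

The limit of $p_k$ misses at least one of $e_{j-1}$ and $e_{j+1}$. Suppose it misses $e_{j-1}$; the other case is symmetric. Let $p'$ be the midpoint of $e_{j+1}$. The first coordinate of $g_kp'$ is bounded, the second tends to $+\infty$, and the third is $0$. So $[g_kp']$ tends to the remaining vertex $[0,1,0]$.

Since $g_kP\subset T$ is convex, it follows that $g_kP\to T$. Apply (C) at the point $[1,1,1]$, where $C_T$ and $h_T$ vanish on no nonzero vector, and pull back by $g_k$. ∎

Let $\rho(p)=-p$ be the inward radial vector field on $\mathbb R^2$, and let $0<t<1$. If a domain $\Omega$ contains $t\overline P$ and $C_\Omega$ has no zero on $t\,\partial P$, then, counting multiplicities,
$$\#\{\text{zeros of }C_\Omega\text{ in }tP\}=\big(\text{winding number of }C_\Omega(\rho)\text{ along }t\,\partial P\big)-3. \tag{5}$$
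To see this, take a uniformizing coordinate $z$ on $\Omega$ and write $C_\Omega(\rho)=C(z)\,dz(\rho)^3$. The function $dz(\rho)$ vanishes only at $o$. Its index there is $1$, because $z$ preserves orientation. Now (5) follows from the argument principle.

**Lemma 2.** *For all $t$ close to $1$, the function $C_P(\rho)$ is nonzero on $t\,\partial P$ and has winding number $n$. Consequently $C_P$ has exactly $n-3$ zeros.*

*Proof.* We have $d\ell_j(\rho)=1-\ell_j$ and $\bar\omega+1+\omega=0$. So (4) gives
$$C_{T_j}(\rho)=\frac{2}{27\,\ell_j^3}\,w^3,\qquad w=1+a\bar\omega+b\omega,\qquad a=\frac{\ell_j}{\ell_{j-1}},\quad b=\frac{\ell_j}{\ell_{j+1}}.$$
For $p\in\partial P$ and any index $m$, we have $\ell_m(tp)=1-t+t\ell_m(p)\ge1-t$, with equality exactly when $p\in e_m$. Thus $a,b\in(0,1]$ on the segment $te_j$. Moreover $a=1$ exactly at its initial point, and $b=1$ exactly at its final point. It follows that:

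- $\operatorname{Re}w=1-(a+b)/2>0$ on all of $te_j$;
- $w=(1-b)e^{-i\pi/3}$ at the initial point;
- $w=(1-a)e^{i\pi/3}$ at the final point.

So the argument of $C_{T_j}(\rho)$ changes by exactly $2\pi$ along $te_j$.

By Lemma 1, $C_P(\rho)/C_{T_j}(\rho)\to1$ uniformly on $te_j$ as $t\to1$. Summing over the edges, the winding number of $C_P(\rho)$ is $n+o(1)$. Being an integer, it equals $n$ for $t$ close to $1$. The last assertion follows from (5). ∎

The next lemma is a version of a classical result of Finn and Osserman [O, Lemma 9.6]. A path is *divergent* if it eventually leaves every compact set.

**Lemma 3.** *Let $X$ be the unit disk or $\mathbb C$, and let $C$ be holomorphic on $X$ with finitely many zeros. Suppose $\int|C|^{1/3}|dz|=\infty$ along every divergent path. Then $X=\mathbb C$ and $C$ is a polynomial.*

*Proof.* Write $C=Qe^{3\varphi}$, with $\varphi$ holomorphic and $Q$ a polynomial of degree $N$. Put
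$$G(z)=\int_0^z\zeta^Ne^{\varphi(\zeta)}\,d\zeta .$$
For $|z|\ge\frac12$ we have $|C|^{1/3}\le\mathrm{const}\cdot|G'|$. So $G$ maps divergent paths to paths of infinite length.

The set $X^*=X\setminus G^{-1}(0)$ is connected, and $G:X^*\to\mathbb C^*$ is a local biholomorphism. Let $\gamma:[0,1]\to\mathbb C^*$ be a smooth path. A lift of $\gamma|_{[0,s)}$ cannot be divergent, so it accumulates at a point of $G^{-1}(\gamma(s))\subset X^*$. A local inverse of $G$ at that point extends the lift. Hence all smooth paths lift, and $G:X^*\to\mathbb C^*$ is a covering.

A small circle about $0$ maps to a loop of winding number $N+1\neq0$. So the image of $\pi_1X^*$ in $\pi_1\mathbb C^*=\mathbb Z$ has finite index. The covering is therefore finite, and $X^*$ is biholomorphic to $\mathbb C^*$. Liouville's theorem now excludes the disk.

The entire function $G$ takes each nonzero value finitely often, so it is a polynomial by Picard's theorem. Hence $\varphi$ is constant. ∎

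**Proposition 4.** *For every $n\ge3$, the affine sphere over a convex $n$-gon is conformally $\mathbb C$, and its Pick differential is a polynomial of degree $n-3$.*

*Proof.* By Lemma 1 and (4), $2|C_P|^2/h_P^3\to1$ at $\partial P$. Since $h_P$ is complete, divergent paths have infinite length in the metric $|C_P|^{2/3}$. Uniformize $P$ and apply Lemmas 2 and 3. ∎

## 4. Uniqueness and compactness

We need one estimate for Wang's equation. Its proof is Ahlfors's proof of the Schwarz lemma [Ah].

**Lemma 5.** *Let $f:\mathbb C\to\mathbb R^3$ be a complete affine sphere, and put $q=(2|C|^2)^{1/3}$. For all $z_0\in\mathbb C$ and $r>0$,*
$$q(z_0)\le e^{u(z_0)}\le\frac4{r^2}+\max_{|z-z_0|\le r}q(z).$$

*Proof.* The first inequality is (B). Let $m$ be the maximum on the right, and put $\lambda=4r^2/(r^2-|z-z_0|^2)^2$ on the disk $|z-z_0|<r$. Then $\Delta\log\lambda=2\lambda$ and $\lambda\ge\lambda(z_0)=4/r^2$.

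The ratio $e^u/\lambda$ tends to $0$ at the boundary, so it attains its maximum at an interior point $z_1$. There $\Delta u\le2\lambda$. By (2) and (B), at $z_1$ we have
$$e^u\le\lambda+q^3e^{-2u}\le\lambda+m .$$
Hence $e^{u(z_0)}\le\lambda(z_0)\big(1+m/\lambda(z_1)\big)\le4/r^2+m$. ∎

Define the *data* of an affine sphere $f:\mathbb C\to\mathbb R^3$ to be the pair $(C,F)$, where $C$ is its Pick differential and
$$F=\big(f,\ e^{-u/2}f_x,\ e^{-u/2}f_y\big)\big|_{z=0}\in\mathrm{SL}_3\mathbb R$$
is its *frame* at $0$. Put $\mathcal Y=\mathcal C_d\times\mathrm{SL}_3\mathbb R$.

**Lemma 6.** *Two complete affine spheres $\mathbb C\to\mathbb R^3$ with the same Pick differential $C\in\mathcal C_d$ differ by an element of $\mathrm{SL}_3\mathbb R$. If they have the same data, they are equal.*

*Proof.* Call the spheres $f_1$ and $f_2$. Since $C$ is a nonzero polynomial, Lemma 5 with $r=|z_0|^{1/2}$ shows that $e^{u_1}/q$ and $e^{u_2}/q$ tend to $1$ at infinity. So $u_1-u_2\to0$ at infinity.

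The right side of (2) is strictly increasing in $u$. Hence $u_1-u_2$ has neither a positive maximum nor a negative minimum, and $u_1=u_2$. Now $F_1^{-1}f_1$ and $F_2^{-1}f_2$ solve the same linear ODE with the same initial values, so they are equal. ∎

**Lemma 7.** *Let $f_k:\mathbb C\to\mathbb R^3$ be complete affine spheres whose data converge in $\mathcal Y$ to $(C,F)$. Along a subsequence, $f_k$ converges smoothly on compact sets to a complete affine sphere $f$ with data $(C,F)$, and $\Omega(f_k)\to\Omega(f)$.*

*Proof.* Let $D$ be any closed disk containing the roots of $C$ in its interior. By Lemma 5, there is a constant $A$ such that, for large $k$, we have $e^{u_k}\le A$ on $D$ and $u_k\ge-A$ on $\partial D$. By (2), $u_k-A|z|^2$ is superharmonic on $D$. So the $u_k$ are also uniformly bounded below on $D$.

Thus $u_k$ and $\Delta u_k$ are locally uniformly bounded. Interior estimates for Poisson's equation [GT, Theorems 3.9 and 4.6], applied to (2) and its derivatives, give local bounds for all derivatives of $u_k$. Along a subsequence, $u_k\to u$ smoothly on compact sets.

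By continuous dependence for linear ODE, $f_k$ converges smoothly on compact sets to a solution $f$ of (1) with data $(C,F)$. The inequality $e^{3u}\ge2|C|^2$ passes to the limit. So $u$ is bounded below on $\mathbb C$, and $f$ is complete.

Passing to a further subsequence, $\overline{\Omega(f_k)}$ converges to a compact set $K\subset\mathbb S$. Since $[f_k(z)]\to[f(z)]$ for each $z$, we have $K\supset\overline{\Omega(f)}$. The inequalities in (3) pass to the limit, so $K\subset\overline{\Omega(f)}$. ∎

## 5. Proof of the Theorem

Let $\mathcal X$ be the space of pairs $(P,\xi)$, where $P\in\mathcal P_n$ and $\xi$ is a nonzero tangent vector at a point of $P$. Both $\mathcal X$ and $\mathcal Y$ are nonempty manifolds, $\mathcal Y$ is connected, and
$$\dim\mathcal X=2n+4=2(d+1)+8=\dim\mathcal Y .$$

The group $\mathrm{Aut}(\mathbb C)$ acts simply transitively on the nonzero tangent vectors of $\mathbb C$. So, by Proposition 4, each $(P,\xi)\in\mathcal X$ determines a unique conformal parametrization $f:\mathbb C\to M_P$ with $d[f]_0(1)=\xi$. Its data lie in $\mathcal Y$. This defines a map
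$$\Phi:\mathcal X\to\mathcal Y .$$
By Lemma 6, $\Phi$ is injective.

**Step 1: the image of $\Phi$ is closed.** Suppose $\Phi(P_k,\xi_k)\to(C,F)$ in $\mathcal Y$. Lemma 7 gives a complete sphere $f$ with data $(C,F)$ such that, along a subsequence, $P_k\to\Omega(f)$. We may assume that the vertices of $P_k$ converge. Then $\overline{\Omega(f)}$ is the convex hull of their limits, so $\Omega(f)$ is a polygon. By Proposition 4, it has $\deg C+3=n$ vertices. Hence $(C,F)=\Phi(\Omega(f),d[f]_0(1))$.

**Step 2: $\Phi$ is continuous.** Let $(P_k,\xi_k)\to(P,\xi)$, with base points $p_k\to p$. Let $f_k$ and $f$ be the corresponding parametrizations. Since the sequence is arbitrary, it suffices to show that the data of $f_k$ converge to those of $f$ along a subsequence.

Choose $a_k\in\mathbb C^*$ so that $\tilde f_k(z)=f_k(z/a_k)$ has a monic Pick differential $\tilde C_k$. We claim that the roots of $\tilde C_k$ are uniformly bounded.

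Place $P$ in a plane as in §3. Fix $t<1$ so close to $1$ that $p\in tP$ and Lemma 2 applies. By (C), $C_{P_k}\to C_P$ uniformly on $t\overline P$. So for large $k$ the function $C_{P_k}(\rho)$ also has winding number $n$ along $t\,\partial P$. By (5), all $d$ zeros of $C_{P_k}$ lie in $tP$. The straight segments from $p_k$ to these zeros stay in $tP$. Their lengths in the metric $|C_{P_k}|^{2/3}$ are therefore at most some constant $L$.

In the coordinate of $\tilde f_k$, this says that $0$ is joined to each of the roots $z_1,\dots,z_d$ of $\tilde C_k$ by a path with $\int|\tilde C_k|^{1/3}|dz|\le L$. Since $\tilde C_k$ is monic, $|\tilde C_k(z)|\ge1$ unless $|z|$ lies in one of the $d$ intervals $(|z_m|-1,|z_m|+1)$. Along the path to $z_j$, the function $|z|$ takes every value in $[0,|z_j|]$. Hence $|z_j|\le L+2d$, which proves the claim.

The frame of $\tilde f_k$ at $0$ consists of the point of $M_{P_k}$ over $p_k$ and a Blaschke-orthonormal basis of the tangent plane there. By (C), these frames are bounded. So along a subsequence the data of $\tilde f_k$ converge in $\mathcal Y$. By Lemma 7, we may assume that $\tilde f_k\to\tilde f$, a complete sphere with $\Omega(\tilde f)=P$.

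Finally, $d[\tilde f_k]_0(a_k)=\xi_k\to\xi$, and $d[\tilde f]_0$ is invertible. So $a_k\to a\ne0$, where $d[\tilde f]_0(a)=\xi$. Therefore
$$f_k(z)=\tilde f_k(a_kz)\longrightarrow\tilde f(az)=f(z)$$
smoothly on compact sets, and the data converge.

**Step 3: $\Phi$ is a homeomorphism.** By invariance of domain, the continuous injection $\Phi$ is an open map. Its image is nonempty, open and closed, so it is all of $\mathcal Y$.

In particular, every $C\in\mathcal C_d$ is the Pick differential of a complete affine sphere asymptotic to the cone over an $n$-gon. By Lemma 6, this is the only complete affine sphere with Pick differential $C$, up to $\mathrm{SL}_3\mathbb R$.

**Step 4: passage to the quotients.** The projections $\mathcal X\to\mathcal{MP}_n$ and $\mathcal Y\to\mathcal{MC}_d$ are continuous open surjections, hence quotient maps. It remains to check that $\Phi$ matches their fibers.

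Let $f$ and $f'$ correspond to two points of $\mathcal X$, with polygons $P,P'$ and Pick differentials $C,C'$. By (A), we have $[P]=[P']$ if and only if $f'=g\circ f\circ\sigma$ for some $g\in\mathrm{SL}_3\mathbb R$ and $\sigma\in\mathrm{Aut}(\mathbb C)$. By Lemma 6, this holds if and only if $C'=\sigma^*C$ for some $\sigma$, that is, $[C]=[C']$.

So $\Phi^{-1}$ descends to a homeomorphism $\mathcal{MC}_d\to\mathcal{MP}_n$, given by $[C]\mapsto[P]$. ∎

## 6. The equivariant form

Let $\mathcal{TC}_d\subset\mathcal C_d$ consist of the monic polynomials whose roots sum to zero. Let $\mathcal{TP}_n$ be the space of oriented convex $n$-gons with a marked vertex, modulo $\mathrm{SL}_3\mathbb R$. The group $\mathbb Z/n$ acts on the first space by pullback under $\tau(z)=e^{2\pi i/n}z$, and on the second by moving the mark to the next vertex.

**Corollary** ([DW, Theorem 8.1]). *The homeomorphism of the Theorem lifts to a $\mathbb Z/n$-equivariant homeomorphism $\alpha:\mathcal{TC}_d\to\mathcal{TP}_n$.*

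*Proof.* For $d\le1$ both spaces are points, so let $d\ge2$. Then $\mathcal{TC}_d\cong\mathbb C^{d-1}$. Putting four consecutive vertices in standard position shows that $\mathcal{TP}_n$ is a manifold of the same dimension, $2n-8$.

Let $f_C$ be the complete sphere with data $(C,I)$. Its polygon $P_C$ depends continuously on $C$, by Step 3. Since $\mathcal{TC}_d$ is simply connected, we can label the vertices $v_j(C)$, $j\in\mathbb Z/n$, continuously and in cyclic order. Put $\alpha(C)=[P_C,v_0(C)]$.

Let $R\in\mathrm{SL}_3\mathbb R$ be the rotation by $2\pi/n$ about the first coordinate axis. Comparing data gives $f_C\circ\tau=Rf_{\tau^*C}$. Hence
$$R\,v_j(\tau^*C)=v_{j+s}(C)$$
for some shift $s$, which is independent of $C$ by continuity. For $C=z^ddz^3$ we have $\tau^*C=C$. So $R$ rotates the $n$-gon $P_C$ onto itself, by $2\pi/n$ about the interior point $[1,0,0]$. Thus $s=1$, and $\alpha$ is equivariant. Every class in $\mathcal{MC}_d$ meets $\mathcal{TC}_d$, so the Theorem and equivariance show that $\alpha$ is surjective.

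Suppose $g\in\mathrm{SL}_3\mathbb R$ takes $(P_{C'},v_0(C'))$ to $(P_C,v_0(C))$. Then $gf_{C'}=f_C\circ\sigma$ for some $\sigma\in\mathrm{Aut}(\mathbb C)$. Both $C$ and $C'=\sigma^*C$ lie in $\mathcal{TC}_d$, which forces $\sigma=\tau^m$ for some $m$. Comparing frames gives $g=R^m$, so $v_0(C)=v_m(C)$. Hence $m\equiv0 \pmod n$ and $C'=C$.

Thus $\alpha$ is a continuous bijection between manifolds of the same dimension, and so a homeomorphism. ∎
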